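# Tuned Localization Landscapes Capture the Position and Decay of High Frequency Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical waves in random media localize at high frequency and by interference, whereas the localization landscape was designed for low energy modes confined by tunneling. We first prove that shifting the landscape, as proposed by Colas *et al.*, cannot confine such modes. We then introduce two landscapes tuned to a frequency window. For arbitrary density and bulk modulus in one, two or three dimensions, they bound every mode of the window exponentially and count the modes from both sides. They follow from a logarithmic number of linear solves with Cauchy noise sources. In the Bernoulli medium of Colas *et al.*, the predicted support shrinks from about half of the $N$ cells to $O(\ln N)$ cells. The predicted decay rate reaches the Lyapunov exponent, with a matching lower bound on the true modes. In higher dimension, the upper bound holds under the fractional moment condition for localization.

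---

Multiple scattering in a disordered medium can trap a wave in a small region, outside which its amplitude decays exponentially [1]. The effect concerns sound as well as electrons [2]. For a given sample, one would like to know where the modes of a given frequency are, and how fast they decay, without diagonalizing the wave operator.

At low energy, Filoche and Mayboroda answered this question with the Localization Landscape (LL) [3]. For a wave operator $L$ with eigenpairs $(E_n,\varphi_n)$, the LL solves $Lu=1$ and satisfies
$$|\varphi_n(x)|\le E_n\,u(x)\,\|\varphi_n\|_\infty. \tag{1}$$
The effective potential $1/u$ gives exponential decay where it exceeds $E_n$ [4], and it counts eigenvalues [5]. On a lattice, a dual landscape does the same at the top of the spectrum [6].

Colas, Bellis, Lombard and Cottereau [7] observed that Eq. (1) is uninformative for classical waves, whose first modes are extended. They proposed a family of shifted landscapes and a minimal support for each mode. Other extensions use a comparison matrix [8], the $L^2$ norm of the Green's function at a chosen energy [9,10], powers of the operator [11], or Hermitized operators [12,13]. These give pointwise envelopes or, in Ref. [11], detect edge modes whose decay is assumed. To our knowledge, no landscape has been proved to give the exponential decay of modes localized by interference inside the spectrum.

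In this Letter we construct such a landscape and prove that it is sharp. We first identify the obstacle met by shifted landscapes. We then give bounds valid for every medium and frequency, and a way to compute them. Finally, we compare them with the true modes of random media. All proofs are in the Supplemental Material.

We consider
$$L=-\frac1{\rho(x)}\nabla\cdot\big(\kappa(x)\nabla\,\big)+V(x) \tag{2}$$
with Dirichlet conditions on a bounded open set $\Omega\subset\mathbb R^d$, $d\le3$. The coefficients $\rho,\kappa$ are measurable and lie between two positive constants. The potential $V\ge0$ is bounded, and vanishes in acoustics. The modes $\varphi_n$ are real and orthonormal for the measure $dm=\rho\,dx$, and $\|\cdot\|$ is the norm of $L^2(m)$. Distances are measured in the maximum norm.

We begin with the shifted landscapes, for $V=0$. They solve $(L+E_s)\bar u=F$, with $E_s\ge0$ and a positive source $F$. The predicted support at energy $E$ is $\{(E+E_s)\bar u\ge F\}$, and the minimal support is the intersection of these sets over all shifts. Reference [7] takes $d=1$, $\rho=\kappa=z$ and $F=z^{-1/2}$.

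**Proposition 1.** *(a) For any medium and any continuous $F>0$ on $\overline\Omega$, the minimal support meets every Euclidean ball in $\Omega$ of radius $\pi\sqrt{\kappa_{\max}/(\rho_{\min}E)}$.*

*(b) In the setting of Ref. [7], let $z$ take two values $z_-<z_+$. The minimal support contains every point where $z=z_+$ that is farther than $\frac\pi2\sqrt{z_+/(z_-E)}$ from the ends.*

The predicted support thus has no gap much wider than a wavelength, and it fills at least about half of a Bernoulli sample. No choice of shift or continuous source removes the first defect.

Our remedy is to let the wave interfere before taking absolute values. We fix a window $|E_n-E|\le\eta$ with $E,\eta>0$. Let $G(x,y)$ be the kernel of $(L-\zeta)^{-1}$ with respect to $m$, where $\zeta=E+i\eta$. For a trial decay rate $\mu>0$, we define two tuned landscapes,
$$u_0(x)=2\eta\int_\Omega|G(x,y)|\,dm(y),\qquad u_\mu(x)=2\eta\int_\Omega|G(x,y)|\,e^{\mu|x-y|}\,dm(y). \tag{3}$$
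The first is the integral $\int|G|$ of Ref. [3], moved to the complex energy of Ref. [9]. The second carries an exponential weight in the manner of Combes and Thomas [14] and of Hatano and Nelson [15]. We call
$$W=\{x:\ u_0(x)\ge1/4\}$$
the set of *wells*, and assign to a step from $x$ to $y$ the cost
$$\mathcal A(x,y)=\ln\left[\frac1{2u_0(x)}+\frac{e^{\mu|x-y|}}{2u_\mu(x)}\right]. \tag{4}$$
Let $h(x)$ be the infimum of the total cost over finite chains of steps that start at $x$ and stop on first entering $W$. We set $h=0$ on $W$, and $h=\infty$ if $W$ is empty. This function plays the role of the Agmon distance.

**Theorem 1.** *Every mode of the window satisfies*
$$|\varphi_n(x)|\le e^{-h(x)}\,\|\varphi_n\|_\infty. \tag{5}$$
*Every superposition of these modes has at least three quarters of its mass in $W$. Both statements remain true if $u_0$ and $u_\mu$ are replaced by upper estimates.*

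The proof iterates a resolvent inequality, as in finite-volume localization criteria [16], but it applies to each individual sample. No condition of the form "potential larger than energy" appears.

An upper bound is useful only if its wells contain real modes. Define the intensity and the number of modes in a window of half-width $\Delta$:
$$I(x,\Delta)=\sum_{|E_n-E|\le\Delta}\varphi_n(x)^2,\qquad \mathcal N(\Delta)=\int_\Omega I(x,\Delta)\,dm.$$
Let $b,\Gamma$ be constants such that every $f$ in the domain of $L$ obeys
$$\|f\|_\infty\le b\left(\|f\|+\Gamma^{-1}\|(L-E)f\|\right). \tag{6}$$
One can always take $\Gamma=E$ and $b=CE^{d/4}$, with $C$ depending only on the bounds on $\rho$ and $\kappa$.

**Theorem 2.** *Let $R>0$ satisfy $8\sup_Wu_\mu\le e^{\mu R}$. Set $\mathcal V=\rho_{\max}(2R)^d$ and $\Delta=46\,b\sqrt{\mathcal V}\,\eta$, and assume $\eta,\Delta\le\Gamma$. Then $I(x,\Delta)\ge1/(512\mathcal V)$ at every point of $W$, and*
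$$\frac{\mathcal N(\eta)}{6b^2}\le m(W)\le512\,\mathcal V\,\mathcal N(\Delta). \tag{7}$$

Equation (7) is a landscape law for a window anywhere in the spectrum. Its precision is controlled by the length $R$, which is read from the landscapes themselves.

We now turn to the computation. In one dimension, $G(x,y)$ is a product of two solutions of $Lf=\zeta f$, so Eq. (3) reduces to two cumulative integrals. In higher dimension, the modulus in Eq. (3) seems to require the whole Green's function. It can be avoided with Cauchy random variables, which Indyk used to estimate $\ell^1$ norms [17].

Let $L$ be discretized on $M$ nodes. Integrals become sums, and Theorem 1 is unchanged. Draw independent complex numbers $\xi_j$ with density $(2\pi)^{-1}(1+|\xi|^2)^{-3/2}$, one per node. For $\mathbf a=0$ and for the $2d$ vectors $\mathbf a=\pm\mu\mathbf e_i$, solve
$$(L-\zeta)\,v_{\mathbf a}=e^{\mathbf a\cdot x}\,\xi. \tag{8}$$
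Let $U_{\mathbf a}(x)$ be the median of $2\eta\,e^{-\mathbf a\cdot x}|v_{\mathbf a}(x)|$ over an odd number $n_s$ of independent draws.

**Theorem 3.** *If $n_s\ge18\ln[(4d+2)M/\alpha]$, then with probability at least $1-\alpha$, at all nodes simultaneously,*
$$u_0\le U_0\le3u_0,\qquad u_\mu\le\sum_{\mathbf a\ne0}U_{\mathbf a}\le6d\,u_\mu. \tag{9}$$

This takes $O(\ln M)$ solves with a single matrix, however many modes the window contains. The error is relative, so the estimates can be used in Theorem 1.

It remains to show that $h$ describes the actual decay. We take $\Omega=(0,N)^d$, divided into unit cells, and fix $\beta>0$. We consider two kinds of random media.

**(A)** *The Bernoulli medium of Ref. [7], with sharp interfaces.* Here $d=1$ and $V=0$, and $\rho=\kappa=z$ equals $z_-$ or $z_+$ on each cell, independently and with equal probabilities. We fix $0<k_0<\pi/4$ and take $E=k^2$ and $\eta=kN^{-\beta}$, for any $k>0$ at distance at least $k_0$ from $\frac\pi2\mathbb Z$. We denote by $\gamma=\gamma(k)$ the Lyapunov exponent, which is the inverse localization length. It has a positive minimum over these $k$, and it vanishes on $\frac\pi2\mathbb Z$.

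**(B)** *Media satisfying the fractional moment condition [16,18].* Here $d\le3$, $E$ is fixed and $\eta=N^{-\beta}$. The coefficients have deterministic bounds and a finite range of dependence. We assume that, for some $0<s<1$ and $\gamma>0$,
$$\mathbb E\,\|1_QG^\Lambda1_{Q'}\|^s\le Ce^{-s\gamma\,\mathrm{dist}(Q,Q')}, \tag{10}$$
uniformly in $N$, in the boxes $\Lambda\subset\Omega$ made of cells, and in the cells $Q,Q'$. Here $G^\Lambda$ is the Dirichlet resolvent of $\Lambda$ at $\zeta$.

We write $D(x)=\mathrm{dist}(x,W)$, and introduce the true envelope of the modes,
$$\Phi(x,\Delta)=\max_{|E_n-E|\le\Delta}\ \max_{|y-x|\le1}\frac{|\varphi_n(y)|}{\|\varphi_n\|_\infty},$$
which is zero for an empty window.

**Theorem 4.** *Fix $q>0$, and fix $\epsilon>0$ smaller than $\gamma$, or than its minimum in case (A). Take $\mu=\gamma-\epsilon$. There are constants $C$ and $\sigma=c\beta$, with $c>0$ independent of $\beta$ and $q$, for which the following holds for large $N$ with probability at least $1-N^{-q}$. Put $\Delta=C\eta(\ln N)^{d/2}$.*

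*(i) In any cube of side $N^\sigma$, the wells are covered by at most $C$ cubes of side $C\ln N$.*

*(ii) Everywhere in $\Omega$, $h(x)\ge(\gamma-2\epsilon)D(x)-C\ln N$.*

*(iii) At every point of $W$, $I(x,\Delta)\ge1/(C\ln^dN)$. Equation (7) holds with $\mathcal V\le C\ln^dN$.*

*(iv) In case (A), everywhere in $\Omega$,*
$$\Phi(x,\eta)\le N^{C}e^{-(\gamma-2\epsilon)D(x)},\qquad \Phi(x,\Delta)\ge N^{-C}e^{-(\gamma+\epsilon)D(x)}. \tag{11}$$

*In case (A), the constants and the threshold on $N$ do not depend on $k$.*

Exponential localization in one dimension is classical, and we use the large deviation approach to it [19]. The new statement is that the landscapes recover it, sample by sample. By Eq. (11), the distance to the wells determines the envelope of the modes, up to a power of $N$, an arbitrarily small error in the rate and a logarithmic widening of the window. In particular, the rate $\gamma$ cannot be improved.

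Choosing $\beta=1/c$ gives $\sigma=1$, so all the wells together occupy $O(\ln N)$ cells. This should be compared with about $N/2$ cells in Proposition 1. Since $q$ is arbitrary, the conclusion holds simultaneously for any polynomial number of windows. It therefore covers all modes with admissible wavenumbers up to any fixed power of $N$.

In conclusion, the exponential bound and the counting law of landscape theory extend to high frequencies once the landscape is tuned to a window. The construction treats classical and quantum waves alike, and allows $\rho\ne\kappa$ without a Webster transformation. It describes all modes of a window together, and does not say which well hosts which mode. Theorems 1–3 hold for every medium, and case (A) of Theorem 4 is unconditional. In dimensions two and three, Theorem 4 assumes Eq. (10), and we do not prove a matching lower bound on the modes. The constants have not been optimized or tested numerically.

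---

# Supplemental Material

We prove the statements of the main text in their order of appearance. The letters $C$ and $c$ denote positive constants that may change from line to line and never depend on $N$.

### Supports of the shifted landscapes

(a) Let $\phi>0$ be the Dirichlet ground state of $L$ on the ball. On the unit ball with $d\le3$, the first eigenvalue of the Laplacian is at most $\pi^2$. The Rayleigh quotient then shows that the eigenvalue of $\phi$ is at most $E$.

Normalize $\phi$ so that $\max(\phi/F)=1$, and let $x_0$ be a point where this maximum is attained. For every shift, $(L+E_s)\phi\le(E+E_s)F$ in the ball. The maximum principle gives $\phi\le(E+E_s)\bar u$ there. Hence $F(x_0)\le(E+E_s)\bar u(x_0)$ for all $E_s$.

(b) Solve $L\phi=E\phi$ with $\phi(x)=1$ and zero flux at $x$. Suppose $\phi>0$ on an interval of length $l$ with one end at $x$. By Sturm's theorem, $E$ is at most the first Neumann–Dirichlet eigenvalue of that interval, which is at most $(z_+/z_-)(\pi/2l)^2$. So $\phi$ has a zero inside $\Omega$ on each side of $x$.

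Between the two nearest zeros, $(z\phi')'<0$, and therefore $\phi\le1$. It follows that $(L+E_s)\phi\le(E+E_s)\sqrt{z_+}\,F$ there. The maximum principle gives $1\le(E+E_s)\sqrt{z_+}\,\bar u(x)$. This is the support condition when $z(x)=z_+$. ∎

### Exponential bound and mass in the wells

The heat semigroup satisfies $\|e^{-tL}\|_{2\to\infty}\le Ct^{-d/4}$ [20]. For $d\le3$, integration in $t$ gives $\|(L+E)^{-1}\|_{2\to\infty}\le CE^{d/4-1}$. Applying this to $f=(L+E)^{-1}[2Ef+(L-E)f]$ proves Eq. (6).

Functions in the domain of $L$ are continuous in $\Omega$ [21]. Thus, for each $x$,
$$G(x,\cdot)=\sum_n\frac{\varphi_n(x)\,\varphi_n(\cdot)}{E_n-\zeta}$$
is a nonzero element of $L^2(m)$. The kernel is symmetric, and both landscapes are positive and bounded.

*Proof of Theorem 1.* By Eqs. (3) and (4), the measure
$$\pi_x(dy)=2\eta\,|G(x,y)|\,e^{\mathcal A(x,y)}\,dm(y)$$
has total mass one. With upper estimates of the landscapes, its mass is at most one. A mode of the window satisfies $\varphi_n=(E_n-\zeta)G\varphi_n$ with $|E_n-\zeta|\le2\eta$. Therefore
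$$|\varphi_n(x)|\le\int e^{-\mathcal A(x,y)}|\varphi_n(y)|\,\pi_x(dy). \tag{S1}$$
So there is a point $y$ with $|\varphi_n(y)|\ge e^{\mathcal A(x,y)}|\varphi_n(x)|$.

Start at a point where $\varphi_n\ne0$, and repeat this step as long as the current point is outside $W$. There $e^{\mathcal A}>2$, so the amplitude at least doubles at each step. Since $\varphi_n$ is bounded, the chain enters $W$ after finitely many steps. Multiplying the inequalities along the chain gives Eq. (5).

For the second statement, we use the identity $\eta GG^*=\mathrm{Im}\,G$ and the symmetry of $|G|$. For $\psi\in L^2$ they give
$$\eta\|G^*\psi\|^2\le\iint|G(x,y)|\,\frac{|\psi(x)|^2+|\psi(y)|^2}2\,dm\,dm\le\frac1{2\eta}\int u_0|\psi|^2\,dm.$$
Insert $\psi=f/(u_0+\delta)$ in $|\langle\psi,f\rangle|\le\|G^*\psi\|\,\|(L-\zeta)f\|$, and let $\delta\downarrow0$. We obtain
$$\int\frac{|f|^2}{u_0}\,dm\le\frac{\|(L-\zeta)f\|^2}{2\eta^2}. \tag{S2}$$
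For a superposition of modes of the window, the right side is at most $\|f\|^2$. Since $1/u_0>4$ outside $W$, at most a quarter of the mass lies there. ∎

### Counting the modes

*Proof of Theorem 2.* The quantity $I(x,\Delta')^{1/2}$ is the largest value at $x$ of a normalized superposition of modes with $|E_n-E|\le\Delta'$. Equation (6) therefore gives
$$I(x,\Delta')\le4b^2\qquad(\Delta'\le\Gamma). \tag{S3}$$
By Theorem 1, $\frac34\mathcal N(\eta)\le\int_WI(x,\eta)\,dm\le4b^2m(W)$. This proves the left inequality of Eq. (7).

Now let $x\in W$. The region $|x-y|>R$ contributes at most $e^{-\mu R}u_\mu(x)\le1/8$ to $u_0(x)$. The region $|x-y|\le R$ therefore contributes at least $1/8$. By the Cauchy–Schwarz inequality,
$$\sum_n\frac{\varphi_n(x)^2}{|E_n-\zeta|^2}=\|G(x,\cdot)\|^2\ge\frac1{256\,\eta^2\mathcal V}. \tag{S4}$$

Let $P$ be the projector onto the modes with $|E_n-E|>\Delta$. These modes contribute $\sup_{\|g\|=1}|GPg(x)|^2$ to the sum. We have $\|GP\|\le1/\Delta$ and $\|(L-E)G\|\le1$. By Eq. (6), their contribution is at most
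$$\frac{4b^2}{\Delta^2}\le\frac1{512\,\eta^2\mathcal V}.$$
The other modes contribute at most $I(x,\Delta)/\eta^2$. Hence $I(x,\Delta)\ge1/(512\mathcal V)$. Integrating over $W$ gives the right inequality of Eq. (7). ∎

### Cauchy noise sources

*Proof of Theorem 3.* The variable $\xi$ is rotation invariant, with characteristic function $e^{-|t|}$. For complex coefficients $c_j$, the sum $\sum_jc_j\xi_j$ therefore has the law of $(\sum_j|c_j|)\,\xi$. Let $G_{xy}$ be the entries of the matrix $(L-\zeta)^{-1}$. Then $2\eta e^{-\mathbf a\cdot x}|v_{\mathbf a}(x)|$ has the law of $S_{\mathbf a}(x)|\xi|$, where
$$S_{\mathbf a}(x)=2\eta\sum_y|G_{xy}|\,e^{\mathbf a\cdot(y-x)}.$$

Since $\mathbb P(|\xi|>r)=(1+r^2)^{-1/2}$, the events $|\xi|<1$ and $|\xi|>3$ each have probability less than $1/3$. By Hoeffding's inequality, the median lies in $[S_{\mathbf a},3S_{\mathbf a}]$ except with probability $2e^{-n_s/18}$. We take a union bound over the $M$ nodes and the $2d+1$ vectors.

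Finally, $S_0=u_0$, and
$$e^{\mu|x-y|}\le\sum_{\mathbf a\ne0}e^{\mathbf a\cdot(y-x)}\le2d\,e^{\mu|x-y|}.$$
Equation (9) follows. ∎

### Sparse anomalies

Let $S=\{u_\mu\ge1/4\}$, which contains $W$. We first show that a sparse $S$ costs little in Eq. (5).

**Lemma S1.** *Suppose that $u_\mu\le K$, with $K\ge1$. Suppose that $S$ is a union of pieces of diameter at most $\ell'$, and that each cube of half-side $\mathcal R$ meets at most $J$ pieces. If $B=J(\mu\ell'+\ln2K)\le\mu\mathcal R$, then*
$$h(x)\ge(\mu-B/\mathcal R)\,D(x)-B.$$

*Proof.* Consider a chain from $x$ to $W$. All its steps have positive cost. A step starting outside $S$ costs at least $\mu$ times its length. A step starting in $S$ costs at least that amount minus $\ln2K$.

Follow the chain. When a step starts in a piece of $S$, find the last step that starts in the same piece. Merge these two steps, and all those between them, into one. The cost of the merged steps is at least $\mu$ times the length of the new step, minus $\mu\ell'+\ln2K$. Continue from the end of the new step.

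The resulting polygonal path has a length $\mathcal L\ge D(x)$, and its exceptional steps start in distinct pieces. It is covered by $1+\mathcal L/\mathcal R$ cubes of half-side $\mathcal R$. It therefore has at most $J(1+\mathcal L/\mathcal R)$ exceptional steps. The total cost is at least $\mu\mathcal L-B(1+\mathcal L/\mathcal R)$. ∎

In the next two sections we establish the following property, in cases (A) and (B).

**(P)** *Divide $\Omega$ into blocks of a suitable side $\ell=O(\ln N)$. There are events, called anomalies, each attached to a block, with two properties.*

1. *With probability at least $1-N^{-q}/2$, we have $u_\mu\le N^C$, and $S$ lies within distance $2\ell$ of the blocks where an anomaly occurs.*
2. *The anomalies fall into a bounded number of classes, with at most one per block in each class. Any $J$ anomalies of one class occur together with probability at most $N^{-2d\sigma J}$.*

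*Proof of Theorem 4(i)–(iii), given (P).* There are at most $N^d(CN^\sigma)^{dJ}$ ways to choose $J$ blocks meeting a common cube of half-side $2N^\sigma$. The probability that such a cube meets $J$ anomalous blocks of one class is thus at most $CN^d(CN^{-d\sigma})^J$. For a large constant $J$ and large $N$, this is less than $N^{-q}/4$.

Outside the exceptional events, $S$ is a union of pieces of diameter at most $5\ell$. Each cube of half-side $N^\sigma$ meets a bounded number of them. This proves (i).

Lemma S1 applies with $\mathcal R=N^\sigma$ and $B=O(\ln N)$, which proves (ii).

Theorem 2 applies with $R=O(\ln N)$. In case (B) we take $\Gamma=E$. In case (A) we take $\Gamma=k$ with $b$ independent of $k$, as justified below. In both cases $\eta,\Delta\le\Gamma$ for large $N$, which proves (iii). ∎

### The Bernoulli medium

**Transfer matrices.** To a solution of $Lf=p^2f$ we associate the vector $v=(f,zf'/p)$. Across a cell, $v$ is multiplied by
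$$T(p,z)=\begin{pmatrix}\cos p&z^{-1}\sin p\\-z\sin p&\cos p\end{pmatrix},\qquad\det T=1. \tag{S5}$$
This matrix only changes sign under $p\to p+\pi$. Its inverse is conjugate to it by $\mathrm{diag}(1,-1)$, so estimates for rightward propagation also hold leftward.

Let $T_n(p)$ be the product over $n$ cells, so that $\gamma(k)=\lim n^{-1}\mathbb E\ln\|T_n(k)\|$. Let $\lambda\ge1$ bound the norm of the transfer matrix across any part of a cell, for $|\mathrm{Im}\,p|\le1$.

We use Furstenberg's theorem in the following form [22]. Suppose that bounded independent and identically distributed matrices in $SL(2,\mathbb R)$ generate a group that is not relatively compact and preserves no finite union of lines. Then $\gamma>0$, and $n^{-1}\mathbb E\ln|T_nv|\to\gamma$ uniformly over real unit vectors $v$.

These hypotheses hold for $k\notin\frac\pi2\mathbb Z$. Indeed, $T(k,z)$ preserves only the multiples of the quadratic form $zv_1^2+v_2^2/z$. These differ for $z_-$ and $z_+$, so the group is not relatively compact. It therefore cannot preserve a finite set of three or more lines. It cannot preserve one or two lines either, since neither $T$ nor $T^2$ has a real eigenvector.

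For $k\in\frac\pi2\mathbb Z$, the products are diagonal or antidiagonal. The logarithms of their nonzero entries, in modulus, vanish or are centered random walks up to a bounded term. Hence $\gamma=0$ there.

**Lemma S2.** *On the admissible wavenumbers, $\gamma$ is continuous and has a positive minimum. For each $\epsilon'>0$ there are $\tau,c,C>0$ such that, for all admissible $k$, all $|p-k|\le\tau$, all unit $v\in\mathbb C^2$ and all $t\ge0$,*
$$\mathbb P\big[\ln|T_n(p)v|<(\gamma(k)-\epsilon')n-t\big]\le Ce^{-c(n+t)}, \tag{S6}$$
$$\mathbb P\Big[\sup_{|p-k|\le\tau}\ln\|T_n(p)\|>(\gamma(k)+\epsilon')n+t\Big]\le Ce^{-c(n+t)}. \tag{S7}$$

*Proof.* Fix an admissible $k_1$. The real or the imaginary part of a unit vector has norm at least $2^{-1/2}$. The uniform convergence above therefore extends to complex vectors.

Choose a large $n_0$, and then, by continuity, a small complex disc $U$ centered at $k_1$, such that for all $p\in U$ and all unit $v$,
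$$\mathbb E\ln|T_{n_0}(p)v|\ge\big(\gamma(k_1)-\tfrac{\epsilon'}4\big)n_0,\qquad\mathbb E\sup_U\ln\|T_{n_0}\|\le\big(\gamma(k_1)+\tfrac{\epsilon'}4\big)n_0.$$
Summing over groups of $n_0$ cells shows that $|\gamma(k)-\gamma(k_1)|\le\epsilon'/4$ for real $k\in U$. Thus $\gamma$ is continuous.

The increments of $\ln|T_{jn_0}(p)v|$ are bounded, and their conditional means are at least $(\gamma(k)-\epsilon'/2)n_0$. Azuma's inequality gives Eq. (S6), because $(\epsilon'n/2+t)^2/n\ge c(n+t)$. Submultiplicativity and Hoeffding's inequality give Eq. (S7).

The admissible set is compact modulo $\pi$. A finite cover by discs of half the radius makes the constants uniform. ∎

**A deterministic bound on $u_\mu$.** Take $p=\sqrt\zeta$, so that $|p|\ge k$ and $|p-k|\le N^{-\beta}$. Let $f_-$ and $f_+$ be nonzero solutions vanishing at $0$ and at $N$, with vectors $v_-$ and $v_+$. Then
$$|G(x,y)|=\frac{|f_-(\min(x,y))|\;|f_+(\max(x,y))|}{|p|\,|\det(v_-,v_+)|}, \tag{S8}$$
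where the determinant does not depend on the position.

Set $\nu=\gamma-\epsilon/2$. At each integer site $j$, define the growth deficits
$$\delta_j^-=\max_{i\le j}\Big[\nu(j-i)-\ln\frac{|v_-(j)|}{|v_-(i)|}\Big],\qquad\delta_j^+=\max_{i\ge j}\Big[\nu(i-j)-\ln\frac{|v_+(j)|}{|v_+(i)|}\Big].$$

Let $t\ge0$ and $r=\lceil(t+1)/\nu\rceil\le N/2$. We claim that if $\delta_i^\pm\le t$ for all $|i-j|\le r$, then
$$u_\mu(x)\le C_0N^{-\beta}e^{C_0t}\qquad\text{for }x\in[j,j+1], \tag{S9}$$
where $C_0$ depends only on $\epsilon$, $k_0$ and $z_\pm$.

To prove this, let $e_\pm=v_\pm(j)/|v_\pm(j)|$ and $\theta=|\det(e_-,e_+)|$. One of $j\pm r$ lies in $[0,N]$, and by symmetry we assume it is $j-r$. Let $\tilde T$ be the transfer matrix from $j$ to $j-r$. The bounds on $\delta_j^-$ and $\delta_{j-r}^+$ give
$$|\tilde Te_-|\le e^{t-\nu r}\le e^{-1},\qquad|\tilde Te_+|\ge e^{\nu r-t}\ge e.$$
The component of $e_+$ orthogonal to $e_-$ has length $\theta$. Hence $e\le e^{-1}+\theta\lambda^r$, and so $\theta\ge\lambda^{-r}$.

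For $y\in[i,i+1]$, Eq. (S8) and the bounds on $\delta_j^\pm$ now give
$$|G(x,y)|\le|p|^{-1}\lambda^{r+2}\,e^{t-\nu|i-j|}.$$
We sum over $i$, using $\nu-\mu=\epsilon/2$ and $\eta/|p|\le N^{-\beta}$. This proves Eq. (S9).

**Proof of (P).** The vector $v_-(i)$ depends only on the cells to the left of $i$. Conditionally on these cells, Eq. (S6) applies to its later growth. We use it with $\epsilon'=\epsilon/4$ and $t=t_1=C_1\ln N$, where $C_1$ is large. With probability at least $1-N^{-q}/2$,
$$\ln\frac{|v_-(j)|}{|v_-(i)|}\ge\big(\gamma-\tfrac\epsilon4\big)(j-i)-t_1\qquad\text{for all }i\le j,$$
and the mirror statement holds for $v_+$.

On this event all deficits are at most $t_1$, so Eq. (S9) gives $u_\mu\le N^C$. Moreover, the maxima defining $\delta_j^\pm$ are attained for $|i-j|\le\ell$, where $\ell=\lceil4t_1/\epsilon\rceil$.

Define $t_0$ by $C_0N^{-\beta}e^{C_0t_0}=1/8$. For large $N$ we have $t_0\ge\beta\ln N/(2C_0)$. Taking $C_1$ large ensures that $\lceil(t_0+1)/\nu\rceil\le\ell$.

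Divide the sites into blocks of $\ell$ consecutive sites. A block has a left anomaly if, for some site $j$ in it and some $i\in[j-\ell,j]$, the bracket defining $\delta_j^-$ exceeds $t_0$. Right anomalies are defined in the same way with $\delta_j^+$. By Eq. (S9), on the event above, $S$ lies within $2\ell$ of the anomalous blocks.

The left anomaly of a block is determined by the cells up to the end of that block. Condition on the cells lying before the preceding block. By Eq. (S6), the anomaly then has probability at most
$$C\ell^2e^{-ct_0}\le N^{-2\sigma},\qquad\sigma=\frac{c\beta}{5C_0}.$$
By successive conditioning, $J$ left anomalies in blocks of equal parity occur together with probability at most $N^{-2\sigma J}$. The same holds for right anomalies. This proves (P), with four classes. ∎

**Equation (6) with $\Gamma=k$.** On a cell, $f''+k^2f=-g$, where $g=(L-E)f$. By variation of constants, $f$ is a sinusoid plus a term bounded by $C\|g\|/k$. For $k\ge k_0$, the maximum of a sinusoid on a cell is at most $C$ times its $L^2$ norm on that cell. Thus Eq. (6) holds with $\Gamma=k$ and with $b$ independent of $k$.

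**Proof of Theorem 4(iv).** The upper bound follows from Eq. (5) and part (ii).

For the lower bound we may assume that $W$ is not empty. Choose $x_0\in W$ with $|x-x_0|\le D(x)+1$. By Eq. (S3), $\mathcal N(\Delta)\le CN$. Part (iii) then provides a mode with
$$|E_n-E|\le\Delta,\qquad\varphi_n(x_0)^2\ge\frac c{N\ln N}.$$
Equation (6) gives $\|\varphi_n\|_\infty\le2b$. The wavenumber $k_n=\sqrt{E_n}$ satisfies $|k_n-k|\le\Delta/k\le\tau$ for large $N$.

Apply Eq. (S7) with $\epsilon'=\epsilon$ and $t=C\ln N$ to all intervals of cells. With probability at least $1-N^{-q}/4$, every transfer matrix between two points $x$ and $y$ has norm at most $N^Ce^{(\gamma+\epsilon)|x-y|}$, for all wavenumbers within $\tau$ of $k$. The vector $v$ of our mode therefore satisfies
$$|v(x)|\ge N^{-C}e^{-(\gamma+\epsilon)|x-x_0|}\,|\varphi_n(x_0)|.$$
On the cell containing $x$, the mode is a sinusoid of wavenumber $k_n\ge k_0/2$. Its maximum modulus there is at least $c|v(x)|$. This proves Eq. (11). ∎

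### Media satisfying the fractional moment condition

It remains to prove (P) in case (B). We use local boundedness for elliptic equations with measurable coefficients [21]. If $f\in H_0^1(\Lambda)$ solves $(L-\zeta)f=g$ and $d\le3$, then
$$\sup_Q|f|\le C\big(\|f\|_{L^2(Q^*)}+\|g\|_{L^2(Q^*)}\big),$$
where $Q^*$ is the union of $Q$ and its neighbors in $\Lambda$.

By duality, the quantities $X^\Lambda_{QQ'}=\sup_{x\in Q}\|G^\Lambda(x,\cdot)\|_{L^2(Q')}$ therefore satisfy the moment bound (10), with another constant. Set $\nu=\gamma-\epsilon/2$ and
$$Y_Q^\Lambda=\sum_{Q'}X^\Lambda_{QQ'}\,e^{\nu\,\mathrm{dist}(Q,Q')}.$$
Since $s<1$ and $\nu<\gamma$, we have $\mathbb E(Y_Q^\Lambda)^s\le C$. Also, $u_\mu\le C\eta Y_Q^\Omega$ on $Q$.

Fix $x\in Q$, and let $\Lambda=\Lambda(Q)$ be the part of $\Omega$ within distance $\ell$ of $Q$. Let $\chi$ be a Lipschitz cutoff equal to one up to distance $\ell-1$ from $Q$, and to zero beyond distance $\ell$. Put $g=G^\Lambda(x,\cdot)$.

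For $f=G\psi$, the weak form of the equation for $\chi f$ gives the geometric resolvent identity
$$f(x)=\int\chi g\psi\,dm+\int\kappa\,\nabla\chi\cdot(f\nabla g-g\nabla f)\,dy.$$
We have $\|f\|_{H^1}\le C\|\psi\|/\eta$. By Caccioppoli's inequality, the $H^1$ norm of $g$ on the support of $\nabla\chi$ is at most $CY_Q^\Lambda e^{-\nu\ell}$. Hence
$$\|G(x,\cdot)-\chi g\|\le C\eta^{-1}Y_Q^\Lambda e^{-\nu\ell}.$$
Splitting the integral (3) between $\Lambda$ and its complement, we obtain
$$u_\mu(x)\le C_2\,\eta\,Y_Q^{\Lambda(Q)}+C\big(\ell^{d/2}Y_Q^{\Lambda(Q)}+Y_Q^\Omega\big)e^{-\epsilon\ell/2}. \tag{S10}$$

By Markov's inequality, with probability at least $1-N^{-q}/2$, all the variables $Y_Q^\Omega$ and $Y_Q^{\Lambda(Q)}$ are at most $N^{(q+d+1)/s}$. On this event $u_\mu\le N^C$. Choose $\ell=\lceil C_3\ln N\rceil$, with $C_3$ so large that the last term of Eq. (S10) is less than $1/8$.

Call a block anomalous if it contains a cell with $C_2\eta Y_Q^{\Lambda(Q)}\ge1/8$. On the event above, $S$ lies in the anomalous blocks. Each anomaly has probability at most
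$$C\ell^dN^{-s\beta}\le N^{-2d\sigma},\qquad\sigma=\frac{s\beta}{3d}.$$
It depends only on the medium within distance $\ell$ of its block. For large $N$, blocks whose indices agree modulo 4 in every coordinate therefore have independent anomalies. This proves (P), with $4^d$ classes, and completes the proof of Theorem 4. ∎
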